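# Time-optimal control of an electron–nuclear spin pair is a convex problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed of a quantum gate is limited by the couplings of the device and the strength of the drive. The quantum brachistochrone equation supplies candidates for the fastest pulse, but does not say which is globally optimal. Here we settle this question for the two-qubit system on which time-optimal control was demonstrated in diamond [J. Geng *et al.*, Phys. Rev. Lett. **117**, 170501 (2016)]. With the rotating frame of the electron left free, we prove that the problem of fixed duration is exactly convex, for every gate the microwave drive can generate and at every drive strength. For gates that flip the electron with different probabilities in the two nuclear states, we obtain a necessary and sufficient test of global optimality. Closed-form minimum times follow for electron rotations and controlled rotations above explicit drive thresholds. At the experimental parameters the controlled-U gate takes exactly the time of a three-step sequence, 305.4 ns, compared with 446.1 ns in the fixed frame of the experiment.

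---

Time-optimal control (TOC) goes back to the brachistochrone, and includes the Markov–Dubins problem of shortest paths with bounded curvature [1–3]. For qubits it determines how many gates fit within a coherence time. Exact solutions are known for single qubits [4] and for coupled qubits with unlimited local control [5]. With bounded control one usually solves the quantum brachistochrone equation (QBE) numerically [6,7]. Geng *et al.* used this method to realize universal control of a nitrogen-vacancy (NV) center [8]. The QBE is only a necessary condition, however, and it has many solutions.

The same dynamics, two spins with opposite offsets in one field, has been studied for state transfer [9,10] and for rotations with a single-axis drive [11]. Van Damme *et al.* [10] integrated the extremal equations and compared the smooth solutions numerically. For strong drive they found pulse–wait–pulse solutions, whose optimality they left as a conjecture. Convex relaxations give certified bounds in quantum control [12–14], but in general leave a gap.

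Here we show that for this system there is a convex formulation with no gap. We identify the globally optimal solutions of the QBE, and derive exact minimum times for single- and two-qubit gates. All numbers below are evaluations of closed formulas.

We use the model of Ref. [8],
$$H=2\pi A S_zI_z+2\pi\nu(t)[\cos\phi(t)S_x+\sin\phi(t)S_y],\qquad 0\le\nu(t)\le\nu_1 .$$
Time is measured in units of $1/(\pi|A|)$, and we set $\kappa=2\nu_1/|A|$ and $w=\sqrt{1+\kappa^2}$. In the two nuclear states the electron has propagators $U_\pm\in SU(2)$ generated by
$$H_\pm=\pm S_z+u_xS_x+u_yS_y,\qquad |u|\le\kappa,\qquad u=u_x+iu_y .\tag{1}$$
A gate is a pair $G=(G_+,G_-)$. A pulse *performs* $G$ if $U_\pm(T)=R_z(\alpha)G_\pm$ for some common angle $\alpha$. This final rotation costs no time, since it is absorbed in the phases of later pulses [15]. Equivalently, the gate is exactly $G$ in a frame whose frequency is shifted by $\alpha/T$. Reference [8] fixed the frame midway between the hyperfine lines, whereas we optimize over it.

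Let $\kappa_*(G,T)$ be the least peak amplitude that performs $G$ in time $T$. The minimum time is
$$T_*(G,\kappa)=\min\{T:\kappa_*(G,T)\le\kappa\}.\tag{2}$$
Define the real $2\times2$ matrix
$$C_{ab}=\tfrac12\mathrm{Tr}(q_a^\dagger U_-^\dagger q_bU_+),\qquad q_1=I,\quad q_2=-i\sigma_z .$$
Its columns are a plane curve $\xi(t)$ and its velocity $\dot\xi(t)$. Gates with the same $C$ are performed by pulses that differ only by $\phi\to\pm\phi+\phi_0$.

**Theorem 1.** *A plane curve with $\xi(0)=(1,0)$, $\dot\xi(0)=(0,1)$ and Lipschitz $\dot\xi$ is generated by a pulse with $|u|\le\kappa$ if and only if, almost everywhere,*
$$\begin{pmatrix}I_2&M\\ M^{T}&\mathrm{diag}(1,1,\kappa^2)\end{pmatrix}\succeq0,\qquad M=(\xi,\ \dot\xi,\ \ddot\xi+\xi).\tag{3}$$
*Hence, for every $G$ and $T$, $\kappa_*(G,T)^2$ is the minimum of $\kappa^2$ subject to (3) and $(\xi,\dot\xi)(T)=C(G)$.*

This is a continuous-time semidefinite program, because (3) is linear in $(\xi,\kappa^2)$. Every local minimum of it is global, and every feasible curve comes from a physical pulse (Section II of the Supplementary Material). The only nonconvex step left in (2) is a scan over the single number $T$.

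The optimum can also be recognized directly among the solutions of the QBE. These have $u=\kappa p/|p|$ wherever $p\neq0$, where the complex function $p$ obeys the central-force law [10]
$$\ddot p=-w^2p+\kappa h\,p/|p|\tag{4}$$
with a real constant $h$. We call a solution with $\mathrm{Im}(\bar p\dot p)\ne0$ a *chirp*. It has full amplitude and a smooth monotone phase.

A *pulse–wait–pulse sequence* consists of two rectangular pulses of amplitude $\kappa$ and durations $\tau_j/w$, with $0<\tau_j<2\pi$. They are separated by a wait $s\ge0$ and a phase step $\psi$. Define $\beta_j\in(0,\pi)$ and $\gamma$ by
$$\cot\beta_j=w\cot(\tau_j/2),\qquad\gamma=\beta_1+s+\beta_2 .\tag{5}$$
Let $P_\pm=|\langle1|U_\pm|0\rangle|^2$ be the two flip probabilities. We call a gate *selective* if $P_+\ne P_-$. Almost every gate is selective.

**Theorem 2.** *Let a pulse of peak amplitude $\kappa$ perform a selective gate $G$ in time $T$. Then $\kappa=\kappa_*(G,T)$ if and only if the pulse is*

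*(i) a chirp with $P_+(t)\ne P_-(t)$ for all $0<t<T$, or*

*(ii) a pulse–wait–pulse sequence with $\gamma<\pi$.*

*This least-amplitude pulse is unique. Every time-optimal pulse for $G$ has form (i) or (ii).*

Thus a chirp is certified against all competing pulses by checking that two populations never cross (Section III).

We first apply the method to single-qubit gates. The electron rotations of Ref. [8] were performed with the nucleus in a fixed state. Inside a two-qubit circuit they must act identically in both nuclear states, so $G_+=G_-$. Up to $z$ rotations, every nontrivial such gate is $R_x(\theta)$ with $0<\theta\le\pi$. For all $\kappa\ge1$ its minimum time is
$$T_*=\frac2w(\pi-\mu+\eta),\tag{6}$$
where
$$\mu=\arcsin\frac{w\sin(\theta/2)}{2\kappa},\qquad \eta=\arctan\frac{\kappa\tan(\theta/2)}{w}-\arctan\frac{(\kappa^2-1)\tan\mu}{w^2}.$$
It is attained by three pulses of alternating sign and durations $\eta/w$, $2(\pi-\mu)/w$, $\eta/w$ (Section IV A). For $|A|=2.16$ MHz and $\nu_1=5$ MHz, an exact NOT gate takes 228.9 ns. Three-pulse sequences for a symmetric pair of offsets are known [16], and as $\kappa\to\infty$ ours becomes a short-CORPSE sequence [17,18]. Equation (6) gives the optimum at finite coupling among all amplitude- and phase-modulated pulses.

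Universal control also needs an entangling gate. Consider the controlled rotation $G_-=I$, $G_+=R_y(\pm\theta)$, with $0<\theta\le\pi$. For $\kappa\ge\sqrt2\cot(\theta/4)$,
$$T_*=\frac4w\arctan(w\tan\beta)+\arccos\!\Big(\cos\frac\theta2\cos2\beta\Big)-2\beta,\tag{7}$$
where $\beta\in(0,\pi/4]$ is the unique solution of
$$\kappa^2-\csc^2\beta=4\kappa\cos\beta\cot(\theta/2).\tag{8}$$
The controlled-U gate $U_c$ of Ref. [8] is the case $\theta=\pi$. For $\kappa\ge\sqrt2$,
$$T_*(U_c,\kappa)=\frac2w\arccos(-\kappa^{-2})+\frac\pi2-2\arcsin\kappa^{-1}.\tag{9}$$
This is the time conjectured for selective inversion in Ref. [10], which is therefore optimal. For $\kappa<\sqrt2$, the time-optimal pulse is the unique chirp that performs $U_c$ without a crossing (Section IV B).

The experiment had $\nu_1=2.5$ MHz, so $\kappa=2.315$. The optimum is then two pulses of 102.8 ns in quadrature, separated by 99.8 ns. It realizes $U_c$ exactly in a frame shifted by 1.28 MHz. The total, 305.4 ns, is 32% below the 446.1 ns of Ref. [8], and no pulse is faster in any frame. Below this limit, the best attainable fidelity is also the value of a convex program (Section V).

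*Discussion.*—For the electron–nuclear pair, the search among solutions of the QBE can be replaced by a convex program, or by a crossing test on a single solution. The results apply to any two Ising-coupled qubits with a bounded drive on one of them, in the rotating-wave approximation and without decoherence. The nuclear frame is held fixed as in Ref. [8]. Allowing a free nuclear $\pi$ rotation amounts to taking the better of the targets $\pm C$.

The freedom of the electron frame is essential to the proof. If that frame is prescribed, our times are lower bounds, and we do not decide whether 446.1 ns is optimal for that stricter problem. Whether an exact convex description survives for more nuclear spins also remains open.

---

# Supplementary Material

## I. Hamiltonian and curves on the three-sphere

Space curves have been used to design gates at weak Ising coupling [19]. We use an exact correspondence with curves in $S^3$.

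Identify $SU(2)$ with the unit quaternions through $\mathbf i=-i\sigma_x$, $\mathbf j=-i\sigma_y$, $\mathbf k=-i\sigma_z$. A dot between quaternions is the scalar product of $\mathbb R^4$. With $u=u_x\mathbf i+u_y\mathbf j$, Eq. (1) reads $\dot U_\pm=\frac12(\pm\mathbf k+u)U_\pm$.

Define $\Lambda(t)\in SO(4)$ by $\Lambda q=U_-^{-1}qU_+$, and put
$$x=\Lambda1,\qquad v=\Lambda\mathbf k,\qquad K=\Lambda(\mathbf ku),\qquad N=\mathrm{span}(\mathbf i,\mathbf j).$$
Differentiation gives
$$\dot x=v,\qquad\dot v=-x+K,\qquad\frac{d}{dt}\Lambda e=-(K\cdot\Lambda e)\,v\quad(e\in N).\tag{S1}$$
So $x$ is a unit-speed curve in $S^3$ with curvature vector $K$ and $|K|=|u|$. The vectors $\Lambda\mathbf j,-\Lambda\mathbf i$ form a parallel normal frame in which $K$ has complex coordinate $u$.

Conversely, take any unit-speed curve with $(x,v)(0)=(1,\mathbf k)$ and curvature at most $\kappa$. It determines exactly one pulse, obtained by reading $K$ in the parallel frame. A rectangular pulse of duration $\tau/w$ traces the angle $\tau$ on a circle of angular radius $\rho=\operatorname{arccot}\kappa$. A wait traces a great circle.

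Two pairs $(U_+,U_-)$ give the same $(x,v)$ exactly when they differ by a common left factor that commutes with $\mathbf k$, that is, by some $R_z(\alpha)$. Performing a gate therefore means reaching a prescribed $(x,v)(T)$.

The columns of $C$ are the $(1,\mathbf k)$ components of $x$ and $v$. Let $B$ collect their $(\mathbf i,\mathbf j)$ components. Since $B^TB=I-C^TC$, the matrix $C$ determines $(x,v)$ up to an orthogonal map of $N$. Such a map changes the pulse by $\phi\to\pm\phi+\phi_0$.

Write $U_\pm=a_\pm+b_\pm$ with $a_\pm\in\mathrm{span}(1,\mathbf k)$ and $b_\pm\in N$, so that $P_\pm=|b_\pm|^2$. The columns of $B$ are $X+Y$ and $\mathbf k(X-Y)$, where $X=\bar a_-b_+$ and $Y=\bar b_-a_+$. Hence
$$\det B=|X|^2-|Y|^2=P_+-P_- .\tag{S2}$$
In particular, $P_+=P_-$ exactly when the initial and final vectors $x,v$ lie in a common hyperplane. This holds for every single-axis pulse, whose curve stays in a great two-sphere.

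The pulses with $|u|\le\kappa$ form a weak-$*$ compact set. The equation for $\Lambda$ is affine in $u$, so weak-$*$ convergence of pulses gives uniform convergence of $\Lambda$. Thus the minima $\kappa_*$ and $T_*$ are attained whenever they are finite.

## II. Time-optimal control as a convex program

We prove Theorem 1. Passing to scalar products is in the spirit of the Gram-matrix method of Ref. [20]. The point here is that no enlargement of the physical system is needed.

By a Schur complement, (3) is equivalent to $CC^T\preceq I$ together with
$$(\ddot\xi+\xi)(\ddot\xi+\xi)^T\preceq\kappa^2(I-CC^T).\tag{S3}$$
Let $D$ collect the $(1,\mathbf k)$ components of $\Lambda\mathbf i$ and $\Lambda\mathbf j$, and let $f\in\mathbb R^2$ be the coordinates of $\mathbf ku$. Orthogonality of $\Lambda$ and (S1) give
$$CC^T+DD^T=I,\qquad\ddot\xi+\xi=Df .$$
If $|f|\le\kappa$, then $ff^T\preceq\kappa^2I$, and (S3) follows.

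Conversely, let $\xi$ satisfy (3), and fix $0<\epsilon<1$. Choose $\Lambda_\epsilon(0)\in SO(4)$ with $C$ block $(1-\epsilon)I$, so that $\Lambda_\epsilon(0)\to I$ as $\epsilon\to0$. Solve (S1) with the feedback
$$f_\epsilon=(1-\epsilon)\,D(\Lambda_\epsilon)^{-1}(\ddot\xi+\xi).$$
This equation is measurable in $t$, and locally Lipschitz in $\Lambda_\epsilon$ while $D$ is invertible.

The $C$ block of $\Lambda_\epsilon$ obeys the same linear equation as $(1-\epsilon)C(t)$, with the same initial value. The two therefore coincide, and
$$DD^T=I-(1-\epsilon)^2CC^T\succeq[1-(1-\epsilon)^2]\,I .$$
So $D$ stays invertible and the solution exists on $[0,T]$. By (S3),
$$Df_\epsilon f_\epsilon^TD^T\preceq\kappa^2(1-\epsilon)^2(I-CC^T)\preceq\kappa^2DD^T,$$
which gives $|f_\epsilon|\le\kappa$. A weak-$*$ limit point of $f_\epsilon$ as $\epsilon\to0$ is an admissible pulse that starts from $\Lambda=I$ and generates $\xi$.

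The formula for $\kappa_*$ follows because $C$ determines the gate up to symmetries of the pulse. ∎

## III. Optimality of solutions of the quantum brachistochrone equation

### A. Form of the solutions

We use the Pontryagin maximum principle on a Lie group [21] in the following form. Suppose a pulse minimizes $T$ at fixed $\kappa$, or minimizes $\kappa>0$ at fixed $T$. Then there is a constant antisymmetric $4\times4$ matrix $\Pi\neq0$ such that:

- for almost every $t$, $K$ maximizes $K\cdot\Pi v$ over normal vectors of length at most $\kappa$;
- the bilinear form of $\Pi$ vanishes on the normal plane at $t=T$.

The second condition is transversality for the free angle $\alpha$. When $\kappa$ is minimized, it is treated as a constant state with free initial value, and $\Pi=0$ would force all multipliers to vanish. The matrix $\Lambda^{-1}\Pi\Lambda$ represents the operator in the QBE. We call a pulse with these two properties *extremal*.

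Write
$$\Pi x=gv+\sigma,\qquad\Pi v=-gx+p,\qquad r=|p|,$$
with $\sigma,p$ normal. The maximum condition is $p=(r/\kappa)K$, with $|K|=\kappa$ wherever $r>0$. By (S1) and $K\parallel p$, the quantity $\Lambda\mathbf j\cdot\Pi\Lambda\mathbf i$ is constant. So $\Pi$ vanishes on the normal plane at all times, including on $N$ at $t=0$. As a bilinear form,
$$c'\cdot\Pi c=(c'\cdot\Pi x)(c\cdot x)-(c'\cdot x)(c\cdot\Pi x)+(c'\cdot p)(c\cdot v)-(c'\cdot v)(c\cdot p).\tag{S4}$$
Differentiating the definitions gives $\dot g=K\cdot\sigma$ and
$$\dot p+\Pi x=(g-\kappa r)v,\qquad\frac d{dt}\Pi x=p-gx .\tag{S5}$$
In the parallel frame these read $\dot p=-\sigma$ and $\dot\sigma=p-gu$. The three quantities
$$h=g+\kappa r,\qquad \ell=\mathrm{Im}(\bar p\dot p),\qquad g^2+r^2+|\sigma|^2>0$$
are conserved, and (4) follows. Conversely, any nonzero solution of these equations with the maximum condition defines a constant $\Pi$ through (S4), and hence an extremal.

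If $\ell\ne0$, then $p$ never vanishes. The pulse is a chirp, and it is analytic with $\dot\phi=\ell/r^2\neq0$.

If $\ell=0$, the phase is constant wherever $p\ne0$, and there
$$r=r_0+r_1\cos w(t-t_m),\qquad r_0=\kappa h/w^2 .\tag{S6}$$
At all zeros of $p$ we have $g=h$, so $|\dot p|$ takes the same value at each of them. If this value is positive, or if there are no zeros, $p$ stays on one line and the pulse is single-axis.

Otherwise $h\ne0$ and all zeros are double. Between consecutive zeros the pulse is then a *full turn* of duration $2\pi/w$, for which $U_\pm=-I$. On the zero set $gu=0$ almost everywhere, so the drive is off. This gives the following rule.

**(R)** *In an extremal that is not single-axis, the driven time between any two discontinuities of the pulse is a multiple of $2\pi/w$.*

A rectangular pulse of phase $\phi$ has
$$U_\pm=R_z(\pm\beta)R_\phi(\chi)R_z(\pm\beta),\qquad\tan(\chi/2)=\kappa\sin\beta,$$
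where $R_\phi$ rotates about the in-plane axis at angle $\phi$ and $\beta$ is given by (5). A pulse–wait–pulse sequence therefore has
$$U_\pm=R_z(\pm\beta_2)R_\psi(\chi_2)R_z(\pm\gamma)R_0(\chi_1)R_z(\pm\beta_1),\tag{S7}$$
$$P_+-P_-=\sin\chi_1\sin\chi_2\sin\psi\sin\gamma .\tag{S8}$$
Consequently an extremal for a selective gate is of one of two kinds. It is a chirp, or it is a pulse–wait–pulse sequence with $\sin\psi\sin\gamma\ne0$, possibly with full turns inserted in the wait.

### B. Necessity in Theorem 2

Let the pulse be optimal, in time or in amplitude, for a selective gate. Any admissible curve with the same duration and end data is also optimal, and hence extremal. It cannot be single-axis. In each case excluded by the theorem we construct such a curve that is not extremal.

*A chirp with a crossing at $t_*\in(0,T)$.* By (S2), one hyperplane contains $x,v$ at both $0$ and $t_*$. Reflect the part $[0,t_*]$ of the curve in it. The new curve agrees with a chirp on $[t_*,T]$. If it is extremal, it is therefore a chirp, and by analyticity it equals the old curve. The old curve would then lie in the hyperplane on $[0,t_*]$ and be single-axis there. This contradicts $\dot\phi\ne0$.

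*A sequence containing full turns.* Move all the full turns to the midpoint of the first pulse, with their phase shifted by $\pi/2$ from that pulse. The second half of the first pulse now lies between two discontinuities, which violates (R).

*A sequence with $s\ge\pi$.* A wait of length $\pi$ maps $(x,v)$ to $(-x,-v)$. Move such a wait to the midpoint of the first pulse, and replace the second half of the first arc by its negative. This half again lies between two discontinuities, since $\sin\psi\ne0$. Rule (R) is violated.

*A sequence with $s<\pi<\gamma$.* By continuity there are interior times $t_a$ in the first pulse and $t_b$ in the second such that the subsequence on $[t_a,t_b]$ has $\gamma=\pi$. By (S8) and (S2), one hyperplane contains $x,v$ at both times.

This hyperplane does not contain $K(t_a)$. If it did, it would contain the first arc and the wait. The distance of the second arc from it would then be a nonzero multiple of $1-\cos w(t-t_2)$, where $t_2$ is the start of that arc. This distance does not vanish at $t_b$, a contradiction.

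Reflecting the part $[t_a,t_b]$ therefore creates a discontinuity at $t_a$, inside the first pulse. Rule (R) is violated.

Since $\gamma=\pi$ is excluded by (S8), only (i) and (ii) remain.

### C. Sufficiency in Theorem 2

For a given extremal, define a quadratic form on scalar functions,
$$Q[y]=\int_0^T\Big[\frac r\kappa(\ddot y+y)^2+(g-\kappa r)\dot y^2-gy^2\Big]dt .$$
Write $Q_I$ for the integral over a subinterval $I$. Let $H_0^2$ be the space of $H^2$ functions with $y=\dot y=0$ at $0$ and $T$.

Let $\tilde x$ be any admissible curve with the same duration and end data, and put $\mathbf y=\tilde x-x$. By (S5),
$$\frac d{dt}(p\cdot\dot{\mathbf y}+\Pi x\cdot\mathbf y)=p\cdot(\ddot{\mathbf y}+\mathbf y)+(g-\kappa r)\,v\cdot\dot{\mathbf y}-g\,x\cdot\mathbf y .\tag{S9}$$
Both curves have unit length and unit speed, and $\tilde K=K+\ddot{\mathbf y}+\mathbf y$. Hence
$$2x\cdot\mathbf y=-|\mathbf y|^2,\qquad 2v\cdot\dot{\mathbf y}=-|\dot{\mathbf y}|^2,\qquad 2K\cdot(\ddot{\mathbf y}+\mathbf y)=|\tilde K|^2-|K|^2-|\ddot{\mathbf y}+\mathbf y|^2 .$$
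Integrating (S9) gives the exact identity
$$\sum_{a=1}^4Q[y_a]+\int_0^T\frac r\kappa\big(\kappa^2-|\tilde K|^2\big)\,dt=0 ,\tag{S10}$$
where the $y_a\in H_0^2$ are the components of $\mathbf y$.

Suppose $r\not\equiv0$. If $Q\ge0$ on $H_0^2$, then (S10) excludes every competitor of smaller peak amplitude. If $Q$ is positive definite, then $\tilde x=x$. It remains to prove positivity, for which we use an identity of Picone type [22].

**Lemma 1.** *Let $E$ be a plane on which the bilinear form of $\Pi$ vanishes. Suppose that $x,v$ project to a basis of $E$ throughout a closed interval $I$. For $y\in H^2(I)$, define $c(t)\in E$ by $y=c\cdot x$ and $\dot y=c\cdot v$. Then*
$$Q_I[y]=\int_I\frac r\kappa(\dot c\cdot v)^2dt+\big[(c\cdot p)\dot y+(c\cdot\Pi x)y\big]_{\partial I}.\tag{S11}$$

*Proof.* The definition of $c$ gives $\dot c\cdot x=0$ and $\ddot y+y=c\cdot K+\dot c\cdot v$. Equation (S4) with $\dot c\cdot\Pi c=0$ gives
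$$(\dot c\cdot p)\dot y+(\dot c\cdot\Pi x)y=(c\cdot p)(\dot c\cdot v).$$
By (S5), the derivative of the bracket in (S11) is therefore
$$(c\cdot p)(\ddot y+y+\dot c\cdot v)+(g-\kappa r)\dot y^2-gy^2 .$$
Now substitute $c\cdot p=(r/\kappa)(\ddot y+y-\dot c\cdot v)$ and integrate. ∎

*Case (i).* Take $E=N$. By (S2), the absence of crossings is exactly the hypothesis of Lemma 1 on compact subintervals of $(0,T)$. Functions compactly supported in $(0,T)$ are dense in $H_0^2$. Hence
$$Q[y]\ge\int_J\frac r\kappa(\dot c\cdot v)^2dt$$
for every $y\in H_0^2$ and every compact $J\subset(0,T)$.

If $Q[y]=0$, then $\dot c\cdot v=\dot c\cdot x=0$, so $c$ is constant. The end conditions and $\det B(T)\ne0$ give $c=0$. Thus $Q$ is positive definite.

For pulses with piecewise constant phase we need one more lemma. On a circular arc, the functions $c\cdot x$ with constant $c$ are exactly the combinations of $1$, $\cos wt$ and $\sin wt$. For such a function $z$, put
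$$\Phi_z=h\dot z-(\dot r/\kappa)(\ddot z+z).$$
On the arc $\sigma=-\dot rK/\kappa$, so $\Phi_z=c\cdot\Pi x$ at a zero of $r$.

**Lemma 2.** *Let $I$ be an arc with $r>0$ in its interior and $r_1\ge r_0>0$ in (S6). Let $y\in H^2(I)$. Suppose each end of $I$ is either a zero of $r$ or is clamped, meaning $r>0$ and $y=\dot y=0$ there. Let $z=c\cdot x$ agree with $y$ at both ends, with $\dot z=0$ at a clamped end. Then*
$$Q_I[y]\ge[\Phi_zz]_{\partial I}.$$
*If one end is clamped, equality implies $y=z$.*

*Proof.* Put $y_0=y-z$. By (S5), the polarized form of $Q_I$ between $z$ and any function $f$ equals $[(c\cdot p)\dot f+(c\cdot\Pi x)f]_{\partial I}$. This vanishes for $f=y_0$, and it equals $[\Phi_zz]_{\partial I}$ for $f=z$. It remains to show that $Q_I[y_0]\ge0$.

The vector $c_0=rx+\dot rv+gK/\kappa$ is constant on the arc, with $\Pi c_0=0$ and $c_0\cdot x=r$. Choose $c_1$ with $c_1\cdot x=\sin w(t-t_m)$, and let $E=\mathrm{span}(c_0,c_1)$. Then $\Pi$ vanishes on $E$. The Wronskian of the two functions is $w[r_1+r_0\cos w(t-t_m)]$, which is positive except at a double zero of $r$.

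Lemma 1 therefore applies to $y_0$. Its boundary terms vanish at clamped ends and at simple zeros. At a double zero, first cut $y_0$ off within a distance $\epsilon$. There $r=O(\epsilon^2)$ and $y_0=O(\epsilon)$, so the cutoff changes $Q_I$ by $o(1)$.

Equality forces the coefficient $c(t)$ of $y_0$ to be constant, and it vanishes at a clamped end. ∎

*Case (ii).* The sequence is extremal with $h=1$. We take $p=0$ on the wait $[t_1,t_2]$ and $r=r_0[1-\cos w(t-t_j)]$ on the two arcs.

Let $y\in H_0^2$ and $Y_j=y(t_j)$. On the first arc, apply Lemma 2 with $z\propto1-\cos wt$. This gives $Q_I\ge Y_1^2\cot\beta_1$. In the same way the second arc gives $Y_2^2\cot\beta_2$.

On the wait, the integrand of $Q$ is $\dot y^2-y^2$. The function $f=\sin(t-t_1+\beta_1)$ is positive there, and
$$\dot y^2-y^2=f^2\Big(\frac d{dt}\frac yf\Big)^2+\frac d{dt}\Big(\frac{\dot f}f\,y^2\Big).$$
Adding the three contributions,
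$$Q[y]\ge\int_{t_1}^{t_2}f^2\Big(\frac d{dt}\frac yf\Big)^2dt+\frac{\sin\gamma}{\sin(\beta_1+s)\sin\beta_2}\,Y_2^2 .$$
For $\gamma<\pi$ both terms are nonnegative. If $Q[y]=0$, then $y$ vanishes on the wait, and by Lemma 2 also on both arcs. So $Q$ is positive definite, and Theorem 2 is proved. ∎

## IV. Minimum times in closed form

The following observation converts least amplitude into least time. Suppose a gate has a least-amplitude pulse for each $\kappa'\ge\kappa$, whose duration $T(\kappa')$ is continuous and tends to $T_\infty$ as $\kappa'\to\infty$. Suppose also that no pulse performs the gate in a time at most $T_\infty$. Every duration in $(T_\infty,T(\kappa))$ equals $T(\kappa')$ for some $\kappa'>\kappa$, and so requires amplitude $\kappa'$. Hence $T_*=T(\kappa)$.

### A. Single-qubit case

The target is $C=\mathrm{diag}(1,\cos\theta)$, a closed curve whose end tangents make the angle $\theta$. Since $\kappa\ge1$, we have $\rho\le\pi/4$. In a great two-sphere choose an orthonormal basis $f_0,f_1,f_2$ with
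$$x(0)=f_0,\qquad v(0)=\sin\tfrac\theta2\,f_1+\cos\tfrac\theta2\,f_2 ,$$
and let $n_0=-\cos\frac\theta2\,f_1+\sin\frac\theta2\,f_2$.

Take three circles of radius $\rho$. The first has center $O_1=\cos\rho\,f_0+\sin\rho\,n_0$. The third is its mirror image under $f_2\to-f_2$. The second touches both, and has center $O_2=\cos\zeta\,f_0+\sin\zeta\,f_1$, where
$$\cos\rho\cos\zeta-\sin\rho\cos\tfrac\theta2\sin\zeta=\cos2\rho .$$
The left side is at least $\cos2\rho$ at $\zeta=\rho$ and at most zero at $\zeta=\pi/2$. So there is a root $\zeta\in[\rho,\pi/2]$.

The curve follows the first circle to the point $x_1=(O_1+O_2)/(2\cos\rho)$. It goes the long way round the second circle to the mirror point $x_2$, and returns along the third. It has the required end data.

To find the angles, drop a perpendicular from $O_1$ to the mirror circle. The right triangle with hypotenuse $O_1O_2$ has angle $\mu$ at $O_2$, where $\sin\mu\sin2\rho=\sin\rho\sin(\theta/2)$. Its angle at $O_1$ has cotangent $\cos2\rho\tan\mu$. The right triangle with hypotenuse $O_1f_0$ has an angle at $O_1$ with cotangent $\cos\rho\tan(\theta/2)$. The difference of the two angles at $O_1$ is $\eta$. The three arc angles are thus $\eta$, $2(\pi-\mu)$, $\eta$, as in (6), with $0<\mu\le\pi/4$ and $0<\eta\le\pi/2$.

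This pulse is extremal with $h=1$ and $r_1=r_0/\cos\mu$. Indeed, the real solution of (4) with these constants has simple zeros spaced by $2(\pi-\mu)/w$, and we place two of them at the switching times $t_1,t_2$.

For $y\in H_0^2$, write $y(t_1)=Y_e-Y_o$ and $y(t_2)=Y_e+Y_o$. On the middle arc apply Lemma 2 with
$$z=Y_e+Y_o\,\frac{\sin w(t-t_m)}{\sin\mu}.$$
Since $\dot r=\pm(\kappa/w)\tan\mu$ at $t_1$ and $t_2$ respectively,
$$\Phi_z(t_1)=-\lambda_eY_e-\lambda_oY_o,\qquad\Phi_z(t_2)=\lambda_eY_e-\lambda_oY_o,$$
where
$$\lambda_e=\frac{\tan\mu}{w}>0,\qquad\lambda_o=w\cot\mu+\frac{\kappa^2}w\tan\mu>0 .$$
By Lemma 2 and mirror symmetry, the outer arcs contribute at least $\lambda\,y(t_1)^2$ and $\lambda\,y(t_2)^2$. Here $\lambda=\Phi_z/z$ at $t_1$ for $z=1-\cos wt$ on the first arc. Hence
$$Q[y]\ge2(\lambda+\lambda_e)Y_e^2+2(\lambda-\lambda_o)Y_o^2 .$$

To compare $\lambda$ with $\lambda_o$, use the function $z=n_0\cdot x$. On the first arc it is a positive multiple of $1-\cos wt$, so $z(t_1)>0$. The value $\Phi_z(t_1)=n_0\cdot\Pi x_1$ is the same from both sides. Equating the two expressions for it gives
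$$(\lambda-\lambda_o)\,z(t_1)=-(\lambda_e+\lambda_o)\,\frac{z(t_1)+z(t_2)}2 .$$
Moreover,
$$z(t_1)+z(t_2)=-\frac{\cos(\theta/2)\,[\sin\zeta-\sin\rho\cos(\theta/2)]}{\cos\rho}\le0,$$
because $\zeta\in[\rho,\pi/2]$. Thus $\lambda\ge\lambda_o$ and $Q\ge0$.

By (S10), the pulse has least amplitude for every $\kappa\ge1$. Its duration is continuous in $\kappa$ and tends to zero, so (6) is the minimum time. ∎

### B. Two-qubit case

The controlled rotation is selective and has $C=\cos(\theta/2)\,I$. In (S7) take two equal pulses and $\psi=\pi-\gamma$. Direct multiplication gives $U_-=R_z(-2\beta-\gamma)$ and
$$\langle0|U_-^{\dagger}U_+|0\rangle=e^{-2i\beta}(\cos\gamma-i\cos\chi\sin\gamma).$$
This equals $\cos(\theta/2)$ when
$$\cos\gamma=\cos\tfrac\theta2\cos2\beta,\qquad\cos\chi\sin\gamma=-\cos\tfrac\theta2\sin2\beta,\qquad\sin\chi\sin\gamma=\sin\tfrac\theta2 .$$
In that case $U_-^\dagger U_+$ is a rotation by $\theta$ about an in-plane axis. The overall phase of the pulse aligns this axis with $\pm y$.

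For each $\beta\in(0,\pi/4]$ these equations define $\gamma\in(0,\pi/2]$ and $\chi\in[\pi/2,\pi)$. The wait $s=\gamma-2\beta$ is nonnegative. Substituting $\tan(\chi/2)=\kappa\sin\beta$ into $\cot\chi=-\cot(\theta/2)\sin2\beta$ gives (8), whose positive root is
$$\kappa=2\cos\beta\cot\tfrac\theta2+\sqrt{4\cos^2\beta\cot^2\tfrac\theta2+\csc^2\beta}.$$
As $\beta$ increases over $(0,\pi/4]$, this root decreases strictly from $\infty$ to $\sqrt2\cot(\theta/4)$. The total duration is (7).

Since $\gamma<\pi$, Theorem 2 shows that each of these sequences has least amplitude. The duration tends to $\theta/2$ as $\beta\to0$. This is the distance from $x(0)$ to $x(T)$, and only an undriven geodesic attains it. Hence (7) is the minimum time. Setting $\theta=\pi$ gives $\sin\beta=1/\kappa$ and $\gamma=\psi=\pi/2$, which is (9).

For $U_c$ we can treat every $\kappa>0$. The gate is reachable, for instance by a $\pi$ pulse resonant with one line at amplitude $2/\sqrt{4n^2-1}\le\kappa$, with $n$ a positive integer.

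Its target $C=0$ is preserved by waiting. Suppose a least-amplitude pulse were not time-optimal. Padding a faster pulse would then give a least-amplitude pulse that ends in a wait, which Theorem 2 forbids. So for $U_c$, conditions (i) and (ii) are necessary and sufficient for minimum time, and the time-optimal pulse is unique.

In case (ii), Eq. (S8) with $P_+-P_-=1$ forces $\kappa\sin\beta_j=1$ and $\gamma=\pi/2$. Since $\beta_1+\beta_2\le\gamma$, this requires $\kappa\ge\sqrt2$. For smaller $\kappa$ the optimum is therefore the chirp of case (i). ∎

## V. Gate fidelity below the minimum time

Let $F=|\mathrm{Tr}(U_c^\dagger U)|^2/16$ be the process fidelity. Maximizing over $\alpha$ and the overall pulse phase gives
$$F=\tfrac14\big(\sqrt{1-P_-}+\sqrt{P_+}\big)^2 .$$
The mirror pulse $\phi\to-\phi$ keeps $C$ and exchanges $P_+$ with $P_-$. We may therefore take $P_+\ge P_-$, which gives the larger value.

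By Section I, the singular values of $B$ are then $|X|\pm|Y|$, with $|X|^2=P_+(1-P_-)$. Using (S2),
$$F=\tfrac14\big(1+2|X|+P_+-P_-\big)=\tfrac14\det\!\Big(I+\sqrt{I-C^TC}\Big).$$
The map $C\mapsto I-C^TC$ is matrix concave. The matrix square root and $\log\det$ are concave and monotone. Hence $\log F$ is concave in $C$, and its maximum subject to (3) is a convex program. That maximum is exactly the best attainable fidelity at the given $T$ and $\kappa$. ∎
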